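\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\trewt}{\twoheadrightarrow}
\newcommand{\dev}[1]{\Rightarrow^{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sy}[1]{\mathtt{#1}}

\begin{document}

\title[Normalising strategies for weakly orthogonal iCRSs]{Normalising Reduction Strategies for Weakly Orthogonal Infinitary Combinatory Reduction Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ketema and Simonsen proved that fair and outermost-fair reductions are normalising in fully-extended, orthogonal infinitary Combinatory Reduction Systems (iCRSs), and conjectured that weak orthogonality suffices. We show that it does not: for a confluent first-order system with two non-collapsing rules, no strategy that inspects only finite parts of terms is normalising. We then extend their theorem to every \emph{stable} normal form of every fully-extended, weakly orthogonal iCRS. This covers all almost orthogonal iCRSs, as well as all finite normal forms and all constructor normal forms. For a class that includes all first-order systems with finitely many rules, stability is also necessary.
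\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Infinitary Combinatory Reduction Systems (iCRSs) describe higher-order computation on infinite data. Many natural systems have rules that overlap but agree wherever they do. For instance, the following rules search an infinite list for an element satisfying a test, even if the test diverges on other elements:
\begin{align*}
\sy{any}([z]F(z),\sy{cons}(X,Y)) &\to \sy{or}(F(X),\sy{any}([z]F(z),Y))\\
\sy{or}(\sy{true},X) &\to \sy{true}\\
\sy{or}(X,\sy{true}) &\to \sy{true}
\end{align*}
Such systems are called \emph{weakly orthogonal}. They are \emph{almost orthogonal} if, as here, rules overlap only at the root. This paper asks which reductions find their possibly infinite normal forms.

For finite reductions the answer is known. Outermost-fair reduction is normalising for almost orthogonal first-order systems \cite{OD77} and for their fully-extended higher-order counterparts \cite{R97}. Van Oostrom \cite{O99} extended this to weakly orthogonal systems, and showed that head normalisation fails for them. Infinite normal forms of first-order terms are treated in \cite{KKSV95,M97}. For iCRSs, Ketema and Simonsen \cite{KS10} proved that outermost-fair, fair and needed-fair reductions are normalising if the system is fully-extended and orthogonal; Ketema \cite{K08} added needed reductions. The conclusion of \cite{KS10} conjectures that most of its results remain true under weak orthogonality.

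Endrullis, Grabmayer, Hendriks, Klop and van Oostrom \cite{E14} later showed that, under the collapsing rules $\sy{S}(\sy{P}(X))\to X$ and $\sy{P}(\sy{S}(X))\to X$, a term can have two infinite normal forms and a reduction with infinitely many root steps. An obstacle to the conjecture is therefore implicit in their work. They also proved that infinitary confluence is restored, for finitely many first-order rules, when collapsing rules are excluded. We shall see that normalisation is not.

\subsubsection*{Contributions}
We prove the following for fully-extended, weakly orthogonal iCRSs.
\begin{enumerate}[$\bullet$]
\item None of the three normalisation theorems of \cite{KS10} carries over as stated. For a system of two non-collapsing first-order rules, no continuous strategy at all is normalising (Theorems \ref{thm:counter} and \ref{thm:continuous}, Example \ref{ex:needed}).
\item If a term has a \emph{stable} normal form, every outermost-fair reduction from it converges strongly to that normal form (Theorem \ref{thm:main}). Every normal form of an almost orthogonal iCRS is stable, so this properly generalises Theorems 5.7 and 5.9 of \cite{KS10}. Finite normal forms and constructor normal forms are stable in every system.
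\item Suppose there are finitely many rules, and that the \emph{displacing} ones (Definition \ref{def:displacing}) are first-order. Then stability is also necessary, both for outermost-fair and for fair reductions, and has an explicit description (Theorem \ref{thm:iff}). Whether all normal forms are stable is undecidable (Corollary \ref{cor:undec}).
\end{enumerate}
We do not obtain a necessary condition when displacing rules contain binders.

\subsubsection*{Layout of the paper}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:overview} outlines the method. Section \ref{sec:ess} develops essential rewrite steps in the presence of overlaps. Section \ref{sec:fair} contains the main results, and Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We follow the definitions of \cite[Section 2]{KS10}; see \cite{T03} for finitary rewriting. \emph{All iCRSs in this paper are left-linear and fully-extended.}

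\subsection{Terms and redexes}

Terms may be infinite. A rule $l\to r$ has a finite pattern $l$ on the left, and a possibly infinite meta-term $r$ with the finite chains property on the right. It is \emph{first-order} if it contains no abstractions. We write $s\to^*t$ for a finite reduction and $s\trewt t$ for a strongly convergent one.

We write $p\le q$ if position $p$ is a prefix of $q$, and then say that $q$ is at or below $p$. A \emph{prefix set} of a term is a finite, prefix-closed set of its positions. Two terms \emph{agree on} a prefix set if they have the same symbols at its positions, abstractions at these positions being given the same variable names. In $s[y]_p$ the subterm at $p$ is replaced by $y$, whose variables may be bound by abstractions above $p$.

The \emph{pattern positions} of $l$ are those not at or below a meta-variable. The \emph{nodes} of $l$ are its pattern positions and the positions of its meta-variables. We identify a redex with its position and rule, and say that it \emph{lies in} a set if its position does. By left-linearity and fully-extendedness, the presence of a redex depends only on the finitely many symbols in its pattern.

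\begin{thm}[Compression {\cite[Theorem 2.22]{KS10}}]
If $s\trewt t$, then there is such a reduction of length at most $\omega$.
\end{thm}

If $t$ is a finite term, the compressed reduction is finite.

\subsection{Overlaps}

Two distinct redexes \emph{overlap} if one lies in the pattern of the other. An iCRS is \emph{weakly orthogonal} if all its critical pairs are trivial. We use this in the following form, which remains valid when fresh function symbols are added:
\begin{equation}\tag{W}\label{W}
\text{contracting either of two overlapping redexes yields the same term.}
\end{equation}
\emph{From now on, all iCRSs are weakly orthogonal.} A redex has no residual across a step that contracts it or a redex overlapping it.

\begin{defi}\label{def:displacing}
A rule $l\to r$ is \emph{overlapped at} a non-root position $q$ if, in some term, one of its redexes at a position $p$ is overlapped by a redex at $p\cdot q$. The \emph{overlap depth} of the iCRS is the supremum of $|q|$ over all such rules and positions, and $0$ if there are none.

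The rule \emph{retains} a pattern position $o$ of $l$ if $r$ has the same symbol at $o$ as $l$. It retains the position $o$ of a meta-variable if $r|_o=l|_o$. The rule is \emph{displacing} if it is overlapped at some $q$ and fails to retain some node $o\not\ge q$.
\end{defi}

Thus the almost orthogonal iCRSs are those of overlap depth $0$, and an iCRS with finitely many rules has finite overlap depth.

\subsection{Developments}

A set of redexes is \emph{independent} if no two of its members overlap. We write $s\dev{\U}s'$ if $\U$ is independent and has a complete development from $s$ to $s'$. Residuals are denoted by a slash.

\begin{prop}\label{prop:dev}
Let $\U$ be an independent set of redexes in $s$.
\begin{enumerate}[\rm(1)]
\item All complete developments of $\U$ have the same final term, and give the same residuals to redexes that overlap no member of $\U$.
\item If $s\dev{\U}s'$ and $s\trewt s''$ is a development of $\U$, then the residuals of $\U$ in $s''$ have a complete development ending in $s'$.
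\item If $\U$ is finite, it has a finite complete development.
\item If $s\dev{\U}s_1$ and $s\dev{\V}s_2$, with $\V$ finite and $\U\cup\V$ independent, then $s_1\dev{\V/\U}s_3$ and $s_2\dev{\U/\V}s_3$ for some $s_3$.
\end{enumerate}
\end{prop}

\begin{proof}
For orthogonal iCRSs these are results 2.25--2.27, 2.35 and 2.36 of \cite{KS10}. Mark the root symbol of each redex concerned with the name of its rule, and mark the root of each left-hand side likewise. The marked rules are orthogonal, and their reductions from the marked term are exactly the developments in question.
\end{proof}

\subsection{Fairness}

A reduction $s_0\to s_1\to\cdots$ of length at most $\omega$ is \emph{fair} if for every redex $u$ of every $s_i$ there is a $j\ge i$ such that the step from $s_j$ contracts a residual of $u$, or $u$ has no residual in $s_j$. For \emph{outermost-fair} and \emph{needed-fair} reductions, only outermost, respectively needed, redexes and residuals are considered. Here a redex is outermost if no redex occurs strictly above it, and needed if every strongly convergent reduction to normal form contracts one of its residuals.

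This is \cite[Definition 5.2]{KS10}, restricted to the first $\omega$ steps. Nothing is lost: a weakly continuous reduction whose first $\omega$ steps converge to a normal form must end there.

A redex that remains outermost has a single residual, at its original position. Hence every fair reduction is outermost-fair. So is every reduction of length at most $\omega$ that converges strongly to a normal form.

\section{Overview and roadmap}\label{sec:overview}

\subsection{Overview of the proof technique}

The argument of \cite{KS10} fixes a prefix set $P$ of the normal form and a finite sequence of complete developments that computes it. The sequence is projected over the steps of an outermost-fair reduction, and a lexicographic count of the contractions essential for $P$ shows that it eventually becomes empty. The measure goes back to Sekar and Ramakrishnan \cite{SR93} and, in higher-order form, to van Oostrom \cite{O99}.

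Orthogonality guarantees that no redex appears in $P$ once $P$ has been computed. With overlaps, a redex can lie in $P$ and be destined to be overlapped by a step outside $P$. This is harmless for a rule such as $\sy{g}(\sy{a})\to\sy{g}(\sy{b})$, overlapped by $\sy{a}\to\sy{b}$. A displacing rule, however, can move an unevaluated argument into $P$. Such moves may combine to carry a computation from arbitrarily far down to the root. Stability rules this out.

We keep the lexicographic measure, and use the idea from \cite{O99} of exchanging a step for one that overlaps it. Two further ingredients deal with infinite terms. First, we show that the terms in which $P$ has been computed are preserved by infinite developments. Second, we project over such a development by performing finitely many single steps, after which the remainder is inessential. In this way we never have to reconcile two infinite sets of overlapping redexes.

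\subsection{Roadmap to the results}

Lemma \ref{lem:trace} describes essential positions and Lemma \ref{lem:preserve} gives the preservation property. Together they yield the projection lemma, Lemma \ref{lem:project}, from which Theorem \ref{thm:main} follows. For the converse, Lemma \ref{lem:unsealed} analyses a single harmful step, and Lemma \ref{lem:oscillate} assembles such steps into a divergent fair reduction. The counterexamples of Section \ref{sec:failure} can be read independently.

\section{Essential rewrite steps}\label{sec:ess}

\subsection{Propagation of prefix sets}

We trace positions with fresh unary symbols, called \emph{ticks}; a similar device occurs in the proof of \cite[Lemma 4.21]{KS10}. A \emph{decoration} of a term inserts a finite string of ticks directly above each position. A redex survives if no tick is inserted at a non-root position of its pattern. Contracting it then gives a decoration of the ordinary result, the strings remaining finite by the finite chains property. Since ticks only increase depths, complete developments of surviving redexes lift to the decoration.

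\begin{defi}
Let $s\dev{\U}s'$ and let $Q$ be a prefix set of $s'$. Form $s^\circ$ by inserting a tick $\tau_p$ above every position $p$ of $s$, except for the non-root positions in the patterns of members of $\U$. Completely developing $\U$ in $s^\circ$ gives a decoration of $s'$. Its \emph{trace} on $Q$ is the finite part consisting of the symbols at positions in $Q$ and the ticks directly above them.

The set $\ess(\U,Q)$ of \emph{essential} positions consists of all $p$ such that $\tau_p$ occurs in the trace, together with the patterns of the members of $\U$ at such positions. The number $\cost(\U,Q)$ counts the occurrences in the trace of ticks $\tau_p$ with $p$ the position of a member of $\U$.
\end{defi}

\begin{lem}\label{lem:trace}
Let $s\dev{\U}s'$, let $Q$ be a prefix set of $s'$, and put $E=\ess(\U,Q)$.
\begin{enumerate}[\rm(1)]
\item $E$ is a prefix set of $s$, is monotone in $Q$, and contains the pattern of each member of $\U$ that lies in $E$.
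\item Let $\tilde s\dev{\tilde\U}\tilde s'$, where $\tilde s$ agrees with $s$ on $E$, and $\tilde\U$ and $\U$ have the same members lying in $E$. Then $\tilde s'$ agrees with $s'$ on $Q$, $\ess(\tilde\U,Q)=E$, and $\cost(\tilde\U,Q)=\cost(\U,Q)$.
\item Let $u\notin\U$ be a redex of $s$ at $p$ that overlaps no member of $\U$, and let $o$ be a node of its left-hand side. Then $p\cdot o\in E$ if and only if $p'\cdot o\in Q$ for the position $p'$ of some residual of $u$.
\item If $v\in\U$ lies in $E$, then $\cost(\U/v,Q)<\cost(\U,Q)$.
\item If no member of $\U$ lies in $E$, then $E=Q$ and $s$ agrees with $s'$ on $Q$.
\item Let $\U'$ be the finite set of members of $\U$ lying in $E$. Then $s\dev{\U'}s''\dev{\U/\U'}s'$, where $s''$ agrees with $s'$ on $Q$ and no member of $\U/\U'$ lies in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $s^\circ$, every occurrence of $\tau_p$ has an occurrence of $\tau_{p'}$ above it for each ticked $p'<p$. Steps preserve this, since patterns contain no ticks and arguments are copied whole, and so do limits. An unticked prefix of $p$ belongs to the pattern of a member whose position is a ticked prefix of $p$. So $E$ is prefix-closed. The other claims follow from the definition and independence.

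(2) Let $\kappa$ replace each maximal subterm with root $\tau_p$, $p\notin E$, by a fresh constant. By (1) and the hypotheses, $\kappa(s^\circ)=\kappa(\tilde s^\circ)$. The map $\kappa$ commutes with substitution and removes each pattern entirely or not at all. It therefore sends the lifted developments of $\U$ and $\tilde\U$ to complete developments in $\kappa(s^\circ)$ of the members lying in $E$. These end in the same term by Proposition \ref{prop:dev}(1). The trace of $\U$ on $Q$ is untouched by $\kappa$, so it is also the trace of $\tilde\U$.

(3) The position $p\cdot o$ is ticked for every node $o$, and it is in $E$ exactly when its tick occurs in the trace. Consider the block of $s^\circ$ formed by the pattern of $u$ and these ticks. It meets no pattern of a member of $\U$ and contains no variable bound by one, so every step copies it whole. Hence the occurrences of $\tau_{p\cdot o}$ in the final term are directly above the positions $p'\cdot o$.

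(4) Delete all ticks except those of members of $\U$, as they do not affect the cost. Contract $v$ first. Every residual of another member now carries one copy of that member's tick, and the tick of $v$ is left behind. Deleting the latter and renaming gives the corresponding decoration for $\U/v$. By Proposition \ref{prop:dev}(1), the cost drops by the number of occurrences of the tick of $v$ in the trace, which is positive.

(5) Apply (2) with $\tilde s=s$ and $\tilde\U=\emptyset$, noting that $\ess(\emptyset,Q)=Q$.

(6) The developments exist by Proposition \ref{prop:dev}. By (2), $s''$ agrees with $s'$ on $Q$ and $\ess(\U',Q)=E$. Now apply (3) to $\U'$ and each $u\in\U\setminus\U'$, with $o$ the root.
\end{proof}

\subsection{Reductions to normal form}

\begin{defi}
A redex at $p$ \emph{respects} a prefix set $Q$ if its rule retains every node $o$ with $p\cdot o\in Q$.
\end{defi}

In particular, every redex not lying in $Q$ respects $Q$.

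\begin{lem}\label{lem:respect}
Let $\V\subseteq\mathcal W$ be independent sets of redexes, and let all members of $\V$ respect $Q$. A development of $\V$ leaves the symbols in $Q$ unchanged. A member of $\mathcal W$ not lying in $Q$ has no residual lying in $Q$. One that lies in $Q$ keeps its position until it is contracted, and has no other residual lying in $Q$.
\end{lem}

\begin{proof}
Consider one step. A position of $Q$ at or below the contracted redex is a retained pattern position, or belongs to an argument whose meta-variable is retained. So the symbols in $Q$ are unchanged. This remains true if the roots of the other members of $\mathcal W$ are marked, which proves the claims about residuals. In particular, the residuals of $\V$ again respect $Q$. The lemma follows by transfinite induction.
\end{proof}

Fix a normal form $t$. For a prefix set $P$ of $t$, let $G_P$ be the set of terms having a reduction to $t$ that is strongly convergent and has no step lying in $P$. These terms agree with $t$ on $P$. By compressing the reductions of the maximal subterms outside $P$ and interleaving them, we may take the reduction to have length at most $\omega$.

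\begin{lem}\label{lem:straddle}
If a term in $G_P$ has a redex at $p\in P$, then its rule is overlapped at some $q$ with $p\cdot q\notin P$.
\end{lem}

\begin{proof}
The redex does not occur in $t$, so some step of the reduction to $t$ lies in its pattern. Take the first such step.
\end{proof}

\begin{lem}\label{lem:preserve}
If $s\in G_P$, $s\dev{\V}y$, and all members of $\V$ respect $P$, then $y\in G_P$. In particular, taking $P=\emptyset$, if $s\trewt t$ and $s\to^*y$, then $y\trewt t$.
\end{lem}

\begin{proof}
Let $s=s_0\to s_1\to\cdots$ converge strongly to $t$, contracting redexes $v_0,v_1,\ldots$ that do not lie in $P$. We construct $s_n\dev{\V_n}y_n$, starting with $\V_0=\V$. There are three cases.
\begin{enumerate}[(i)]
\item Some $w\in\V_n$ lies in the pattern of $v_n$, possibly $w=v_n$. By \eqref{W}, contracting $w$ gives $s_{n+1}$. Put $\V_{n+1}=\V_n/w$ and $y_{n+1}=y_n$.
\item Case (i) fails, but $v_n$ lies in the pattern of some $w\in\V_n$. Again put $\V_{n+1}=\V_n/w$ and $y_{n+1}=y_n$. The roots of the other members of $\V_n$ are outside both patterns. Marking them and applying \eqref{W} shows that $\V_{n+1}=(\V_n\setminus\{w\})/v_n$.
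\item Otherwise $\V_n\cup\{v_n\}$ is independent. Put $\V_{n+1}=\V_n/v_n$. Proposition \ref{prop:dev}(4) gives $y_{n+1}$ with $y_n\dev{v_n/\V_n}y_{n+1}$.
\end{enumerate}
In each case, $\V_{n+1}$ consists of residuals across a step at or below $v_n$. Hence every member of $\V_{n+1}$ that is not at or below $v_n$ is a member of $\V_n$. It follows that all members of all $\V_n$ respect $P$. By Lemma \ref{lem:respect}, no step of $y_n\trewt y_{n+1}$ lies in $P$.

If the given reduction ends in $s_n=t$, then $\V_n$ is empty and $y_n=t$. Otherwise, fix $d$. For large $n$ the depth of $v_n$ is at least $d$, so the finite set of members of $\V_n$ of depth less than $d$ can only shrink. A member that stayed forever would be a redex of $t$, so this set becomes empty. From then on, $y_n$ agrees with $s_n$ at all depths less than $d$, and all steps of $y_n\trewt y_{n+1}$ have depth at least $d$. The concatenation of these reductions thus converges strongly to $t$.
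\end{proof}

\begin{defi}
A prefix set $P$ of $t$ is \emph{sealed} if every redex of every term in $G_P$ respects $P$. The normal form $t$ is \emph{stable} if for every $d$ there is a sealed $P$ that contains all positions of $t$ of depth less than $d$, and such that no term in $G_P$ has a redex of depth less than $d$.
\end{defi}

\begin{prop}\label{prop:stable}
A normal form $t$ is stable in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $t$ is finite;
\item no symbol of $t$ heads the left-hand side of a rule that is overlapped at a non-root position;
\item the overlap depth is finite, and no symbol of $t$ heads the left-hand side of a displacing rule.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $P$ consist of all positions of $t$, so that $G_P=\{t\}$. For (2), let $P$ consist of the positions of depth less than $d$. By Lemma \ref{lem:straddle}, no redex of a term in $G_P$ lies in $P$.

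For (3), let $b$ be the overlap depth and let $P$ consist of the positions of depth less than $d+b$. The rule of a redex at $p\in P$ is overlapped at some $q$ with $p\cdot q\notin P$, so $|p|\ge d$. The rule is not displacing and hence retains all nodes $o\not\ge q$. These include all $o$ with $p\cdot o\in P$.
\end{proof}

\subsection{Measure and projection}

Fix a sealed prefix set $P$ of $t$, and a prefix set $B\subseteq P$ in which no redex of a term in $G_P$ lies.

\begin{defi}
Consider a sequence $D\colon s=s_0\dev{\U_1}s_1\dev{\U_2}\cdots\dev{\U_n}s_n$ with $s_n\in G_P$. Put $P_n=P$, $B_n=B$, and
\[
P_{i-1}=\ess(\U_i,P_i),\qquad B_{i-1}=\ess(\U_i,B_i).
\]
We call $D$ a \emph{plan} of length $n$ for $s$ if all members of each $\U_i$ lie in $P_{i-1}$. Its \emph{measure} is
\[
\mu(D)=(\cost(\U_n,P_n),\ldots,\cost(\U_1,P_1))\in\mathbb N^n,
\]
ordered lexicographically. Two plans of length $n$ are \emph{similar} if they have the same sets $\U_i$ and $P_i$, and their $i$-th terms agree on $P_i$ for all $i$.
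\end{defi}

The sets $\U_i$ of a plan are finite. By Lemma \ref{lem:trace}(1) and (2), $B_i\subseteq P_i$, and similar plans have the same measure and the same sets $B_i$. We call $P_0$ the \emph{initial set} of the plan.

\begin{lem}\label{lem:transport}
Let $D$ be a plan for $s$. If $s\dev{\V}\tilde s$ or $\tilde s\dev{\V}s$, and no member of $\V$ lies in $P_0$, then $\tilde s$ has a plan similar to $D$.
\end{lem}

\begin{proof}
We use induction on the length $n$. The two terms agree on $P_0$. If $n=0$, then $\tilde s\in G_P$, by Lemma \ref{lem:preserve} in the first case and by concatenation in the second.

Let $n>0$. The patterns of the members of $\U_1$ are contained in $P_0$. So $\U_1$ is a set of redexes in both terms, $\U_1\cup\V$ is independent, and $\U_1/\V=\U_1$. Let $\tilde s\dev{\U_1}\tilde s_1$. By Lemma \ref{lem:trace}(2), $\ess(\U_1,P_1)=P_0$ holds in $\tilde s$ as well. By Proposition \ref{prop:dev}(4), a complete development of $\V/\U_1$ joins $s_1$ and $\tilde s_1$ in one direction or the other. No member of $\V/\U_1$ lies in $P_1$, by Lemma \ref{lem:trace}(3). Apply the induction hypothesis.
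\end{proof}

\begin{lem}\label{lem:prepend}
Let $s\dev{\U}s'$, and let $D'$ be a plan for $s'$ with initial set $Q$. Then $s$ has a plan that first develops the members of $\U$ lying in $\ess(\U,Q)$ and continues with a plan similar to $D'$. Its initial set is $\ess(\U,Q)$ and its measure is $(\mu(D'),\cost(\U,Q))$.
\end{lem}

\begin{proof}
Split the development as in Lemma \ref{lem:trace}(6). By Lemma \ref{lem:transport}, the intermediate term has a plan similar to $D'$. Lemma \ref{lem:trace}(2) gives the initial set and the measure.
\end{proof}

Every term $s$ with $s\trewt t$ has a plan. Indeed, $s$ reaches $G_P$ in finitely many steps by compression, and Lemma \ref{lem:prepend} can be applied to these steps from last to first.

\begin{lem}\label{lem:project}
Let $D$ be a plan of length $n$ for $s$, and let $s\dev{\V}\tilde s$. At least one of the following holds:
\begin{enumerate}[\rm(a)]
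\item $\tilde s$ has a plan of length $n$ with measure less than $\mu(D)$;
\item $\tilde s$ has a plan similar to $D$, every member of $\V$ respects $P_0$, and no member of $\V$ lies in $B_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. For each $n$ we first treat a single redex and then the general case.

\emph{A single redex $u$.} If $n=0$, then (b) holds by Lemma \ref{lem:preserve} and the choice of $P$ and $B$. Let $n>0$, and let $D_1$ be the plan for $s_1$ obtained by dropping the first development of $D$.

Suppose $u$ equals or overlaps some $v\in\U_1$. By \eqref{W}, contracting $v$ gives $\tilde s$, so $\tilde s\dev{\U_1/v}s_1$. Lemmas \ref{lem:trace}(4) and \ref{lem:prepend} give (a).

Otherwise, Proposition \ref{prop:dev}(4) gives a term $\tilde s_1$ with
\[
\tilde s\dev{\U_1/u}\tilde s_1\qquad\text{and}\qquad s_1\dev{u/\U_1}\tilde s_1 .
\]
Apply the induction hypothesis to $D_1$ and $u/\U_1$. If it gives (a), then so does Lemma \ref{lem:prepend}, as the new entry of the measure is the least significant one. Suppose it gives (b). All residuals of $u$ then respect $P_1$ and none lies in $B_1$. By Lemma \ref{lem:trace}(3), $u$ respects $P_0$ and does not lie in $B_0$. By Lemma \ref{lem:respect}, $\tilde s$ agrees with $s$ on $P_0$, and the members of $\U_1/u$ lying in $P_0$ are exactly those of $\U_1$. Hence $\ess(\U_1/u,P_1)=P_0$ by Lemma \ref{lem:trace}(2), and Lemma \ref{lem:prepend} gives $\tilde s$ a plan similar to $D$.

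\emph{An arbitrary set $\V$.} Consider all finite developments $s\to^*s'$ of $\V$, together with all plans $D'$ of length $n$ for $s'$. Choose a pair with $\mu(D')$ least, taking the empty development and $D$ if possible. By minimality and the case of a single redex, every finite continuation of this development ends in a term with a plan similar to $D'$.

Let $d$ bound the depths in the initial set of $D'$. Apply Lemma \ref{lem:trace}(6) to the remaining development from $s'$ to $\tilde s$, with $Q$ the set of all positions of $\tilde s$ of depth at most $d$. This gives a finite continuation after which no residual of $\V$ has depth at most $d$. By Lemma \ref{lem:transport}, $\tilde s$ has a plan similar to $D'$.

If $\mu(D')<\mu(D)$, we have (a). Otherwise $D'=D$, and by minimality (a) fails for the contraction of each single member of $\V$. So (b) holds for each member, and hence for $\V$.
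\end{proof}

\section{Fair reduction strategies}\label{sec:fair}

\subsection{Failure of normalisation}\label{sec:failure}

Let $\mathcal R$ consist of the rules
\[
\sy{k}(\sy{a})\to\sy{a},\qquad
\sy{f}(\sy{a},\sy{f}(\sy{k}(X),Y))\to\sy{f}(X,\sy{f}(\sy{a},Y)).
\]
The only overlap is in $\sy{f}(\sy{a},\sy{f}(\sy{k}(\sy{a}),Y))$, where both rules give $\sy{f}(\sy{a},\sy{f}(\sy{a},Y))$. So $\mathcal R$ is weakly orthogonal. Having no collapsing rules, it is infinitarily confluent by \cite{E14}.

Write $\langle n_0,n_1,\ldots\rangle$ for $\sy{f}(\sy{k}^{n_0}(\sy{a}),\sy{f}(\sy{k}^{n_1}(\sy{a}),\ldots))$, where an entry $\omega$ stands for $\sy{k}^\omega$. The first rule decrements a positive finite entry. The second rule, a \emph{swap}, replaces adjacent entries $0,m+1$ by $m,0$, and adjacent entries $0,\omega$ by $\omega,0$. A list of finite entries reduces to the normal form $\langle0,0,\ldots\rangle$ by decrementing the entries in order.

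\begin{thm}\label{thm:counter}
In $\mathcal R$, the term $\langle1,2,3,\ldots\rangle$ has a normal form, but also a fair reduction that contracts only outermost redexes and has no limit.
\end{thm}

\begin{proof}
Round $n$ starts with $n$ zeros followed by $n+1,n+2,\ldots$. Swap the entry $n+1$ to the front, where it arrives with value $1$, and decrement it. This gives the starting term of round $n+1$, and every contracted redex is outermost.

The redex inside a positive entry is contracted in the round of that entry. A swap redex is contracted either in the next step or in the first step of the next round. So the reduction is fair. The first entry is $1$ infinitely often and $0$ infinitely often.
\end{proof}

The same happens from a finite term. Add the rule $\sy{g}(X)\to\sy{f}(X,\sy{g}(\sy{k}(\sy{k}(X))))$ and start with $\sy{g}(\sy{k}(\sy{a}))$. Begin each round by contracting the $\sy{g}$-redex and then the redex inside the new argument of $\sy{g}$. The resulting reduction is again fair and has no limit.

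The failure is not peculiar to fairness. Let a \emph{strategy} assign to each term a reduction of length at most $\omega$ starting in it. Call the strategy \emph{continuous} if every finite initial segment of that reduction, viewed as a sequence of positions and rules, is shared by all terms that agree with the given one on a sufficiently large prefix set. Any strategy executed by an algorithm that reads its input symbol by symbol is continuous.

\begin{thm}\label{thm:continuous}
For every continuous strategy for $\mathcal R$ there is a term with a normal form on which the strategy does not converge strongly to a normal form.
\end{thm}

\begin{proof}
Suppose some continuous strategy always succeeds. We construct finite lists $\ell_j$ of natural numbers, each properly extending the previous one, and numbers $n_j$, with the following property. On every list beginning with $\ell_j$, the strategy makes at least $j$ root steps among its first $n_j$ steps. Start with the empty list and $n_0=0$.

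Let $s$ consist of $\ell_j$, then $n_j+1$ zeros, then $\omega$, and then zeros. It has the normal form $\langle\omega,0,0,\ldots\rangle$. The entry $\omega$ can only move forward, one place at a time. If it never reaches the front, the limit has a finite entry directly before it and is not a normal form. So the strategy eventually moves it to the front. This is a root step and happens after step $n_j$, say at step $n_{j+1}$. By continuity, we obtain $\ell_{j+1}$ from $s$ by replacing $\omega$ with a large number and truncating far enough out.

The union of the $\ell_j$ has finite entries and hence a normal form. On this list the strategy makes infinitely many root steps, a contradiction.
\end{proof}

\subsection{Stable normal forms}

\begin{thm}\label{thm:main}
In a fully-extended, weakly orthogonal iCRS, let $s\trewt t$ with $t$ a stable normal form. Then every outermost-fair reduction from $s$, and in particular every fair reduction, converges strongly to $t$ in at most $\omega$ steps.
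\end{thm}

\begin{proof}
Let $s=s_0\to s_1\to\cdots$ be outermost-fair. If it is finite, its last term is a normal form, which equals $t$ by Lemma \ref{lem:preserve}. Assume it is infinite. Fix $d$, let $B$ be the set of positions of $t$ of depth less than $d$, and let $P$ be given by stability.

The term $s$ has a plan, of length $n$ say. Among all plans of length $n$ for all the $s_i$, choose one of least measure, say a plan $D$ for $s_{i_0}$. By Lemma \ref{lem:project}, every $s_i$ with $i\ge i_0$ has a plan similar to $D$.

We claim that no $s_i$ with $i\ge i_0$ has a redex lying in $B_0$. Otherwise, among all such redexes in all these terms, choose one, $w$, whose position is minimal. Since $B_0$ is prefix-closed, no redex ever occurs strictly above $w$ from index $i_0$ on. So $w$ stays in place and is outermost until some step contracts it or overlaps it. By outermost-fairness there is such a step, say $s_j\to s_{j+1}$. By \eqref{W}, contracting $w$ in $s_j$ also gives $s_{j+1}$. Alternative (b) of Lemma \ref{lem:project} is excluded for this contraction, as $w$ lies in $B_0$. Alternative (a) contradicts the choice of $D$. This proves the claim.

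Now let $i\ge i_0$, and let $s_i=y_0\dev{\U_1}\cdots\dev{\U_n}y_n$ be a plan similar to $D$. We show by induction on $j$ that $B_j=B_0$ and that $y_j$ agrees with $s_i$ on $B_0$. Assume this for $j-1$. A member of $\U_j$ lying in $B_{j-1}$ has its whole pattern there, by Lemma \ref{lem:trace}(1). It would thus be a redex of $s_i$ lying in $B_0$. So there is no such member, and Lemma \ref{lem:trace}(5) completes the induction.

Consequently $B_0=B$. For all $i\ge i_0$, the term $s_i$ agrees with $t$ at all depths less than $d$ and has no redex there. As $d$ was arbitrary, the reduction converges strongly to $t$.
\end{proof}

\begin{cor}\label{cor:main}
In a fully-extended, weakly orthogonal iCRS, let $s$ reduce to a normal form $t$, and suppose one of the following holds:
\begin{enumerate}[\rm(1)]
\item the iCRS is almost orthogonal;
\item the iCRS has finite overlap depth and no displacing rules;
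\item $t$ is finite;
\item $t$ is a constructor term, that is, none of its symbols heads a left-hand side.
\end{enumerate}
Then every outermost-fair reduction from $s$ converges strongly to $t$ in at most $\omega$ steps, and $s$ has no other normal form.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:stable} with Theorem \ref{thm:main}. For uniqueness, recall that a compressed reduction to normal form is outermost-fair.
\end{proof}

\subsection{Unstable normal forms}

In this section the overlap depth $b$ is finite, every displacing rule is first-order, and $t$ is a fixed normal form. The remaining rules may be higher-order.

\begin{lem}\label{lem:shape}
Let $w$ be a redex at $p$ with a first-order rule $l\to r$, overlapped by a redex $v$ at or below a position $q>p$. Call a meta-variable of $l$ \emph{inner} if it is matched at or below $q$, and \emph{outer} otherwise. Each outer meta-variable occurs exactly once in $r$, at the same position as in $l$. If an inner one occurs in $r$ at $o'$, with $p\cdot o'\not\ge q$, then $o'$ is a pattern position of $l$.
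\end{lem}

\begin{proof}
Replace the term matched by an outer meta-variable with a fresh constant. Both redexes remain. Contracting $v$ leaves a single occurrence of the constant, in place, and by \eqref{W} so does contracting $w$. This proves the first claim.

The step does not alter positions that are not at or below $q$. So if $o'$ were not a pattern position, it would be at or below the position of an outer meta-variable. This contradicts the first claim.
\end{proof}

The next definition describes how a computation at one position of $t$ can be passed to another.

\begin{defi}\label{def:feeds}
Let $q$ and $o$ be positions of $t$ with $o\not\ge q$. We say that $q$ \emph{feeds} $o$ if, for some one-hole context $K$, the term $t[K[t|_o]]_q$ has redexes $w$ and $v$ as follows.
\begin{enumerate}[(i)]
\item The redex $w$ has a first-order rule $l\to r$ and a position $p<q$ with $o=p\cdot o'$. The meta-term $r|_{o'}$ is the meta-variable that $w$ matches at the hole of $K$.
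\item The redex $v$ overlaps $w$ and is at or below $q$. Contracting it gives $t[z]_q$, where $z\trewt t|_q$.
\end{enumerate}
A \emph{feeding sequence} is an infinite sequence $o_0,o_1,\ldots$ of distinct positions of $t$ in which each $o_{i+1}$ feeds $o_i$ or is a prefix of $o_i$.
\end{defi}

No abstraction occurs between $p$ and $o$, or between $p$ and the hole of $K$, so bindings are unaffected. In the normal form $\langle0,0,\ldots\rangle$ of $\mathcal R$, the position of each entry is fed by that of the next, with $K=\sy{k}(\Box)$.

\begin{lem}\label{lem:finite}
If $q$ feeds $o$, then $|q|\le|o|+b$, and only finitely many positions of $t$ are at or below $o$ but not at or below $q$.
\end{lem}

\begin{proof}
The first claim holds as $p\le o$ and $v$ has depth at most $|p|+b$.

Let $o\cdot\pi\not\ge q$ be a position of $t$. Suppose that position $\pi$ of the copy of $t|_o$ inside $K$ is not in the pattern of $v$. Replace the subterm there by a fresh constant. Both redexes remain. Contracting $w$ puts the constant at $o\cdot\pi$, whereas contracting $v$ does not, contradicting \eqref{W}. The pattern of $v$ is finite, so the second claim follows.
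\end{proof}

The following proof uses a familiar fact from the analysis of redex clusters \cite{KKO04,E14}: two parallel steps that overlap the same redex cannot change the term.

\begin{lem}\label{lem:unsealed}
If a prefix set $P$ of $t$ is not sealed, then some $q\notin P$ feeds some $o\in P$.
\end{lem}

\begin{proof}
Let $s\in G_P$ have a redex $w$ at $p$, with rule $l\to r$, that does not respect $P$. Then $p\in P$. For each minimal position $q$ outside $P$, fix a reduction $s|_q\trewt t|_q$ of length at most $\omega$. Say that a term \emph{fits} at $q$ if it has the symbols that the pattern of $w$ prescribes at and below $q$.

Since $t$ is a normal form, there is a $q$ at which $t|_q$ does not fit. For such a $q$, the reduction has a last fitting term, and the next step changes that term and overlaps $w$. There cannot be two such positions $q$. Otherwise, placing both last fitting terms in $s$ would give two steps that overlap $w$ and have different results.

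So $q$ is unique. Write the reduction from its last fitting term $y$ as
\[
y\to z_0\to z_1\to\cdots,
\]
and let $v$ be the redex contracted in the first step. Then $t[y]_q$ contains both $w$ and $v$, contracting either gives $t[z_0]_q$, and no $t[z_n]_q$ contains $w$.

Choose a minimal node $o'$ that is not retained and satisfies $o=p\cdot o'\in P$. As $o\not\ge q$, the rule is displacing, and hence first-order. By Lemma \ref{lem:shape}, $o'$ is a pattern position. By minimality it is a position of $r$. The step leaves the symbol at $o$ unchanged, so $r|_{o'}$ must be a meta-variable $X$, which is inner by Lemma \ref{lem:shape}. Let $K$ be $y$ with the match of $X$ replaced by a hole. Then
\[
y=K\bigl[(t[z_0]_q)|_o\bigr].
\]
If $o$ is parallel to $q$, or if $z_0=t|_q$, then $y=K[t|_o]$ and $q$ feeds $o$.

It remains to treat $o<q$ with $z_0$ not a normal form. Write $t|_o=L[t|_q]$, with the hole of $L$ corresponding to $q$, so that $y=K[L[z_0]]$. The meta-variable $X$ occurs only once in $r$: a second occurrence would be parallel to $q$ and make $L[z_0]$ a subterm of $t$. Therefore, for every $z$, contracting $w$ in $t[K[L[z]]]_q$ gives $t[z]_q$. By \eqref{W}, so does contracting $v$, if it is present.

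We claim that $v$ is present for each $z=z_n$. If it were present for $z_n$ but not for $z_{n+1}$, the step $K[L[z_n]]\to K[L[z_{n+1}]]$ would overlap $v$. Then \eqref{W} would give $K[L[z_{n+1}]]=z_n$. So $t[z_n]_q$ would contain $w$, a contradiction. Passing to the limit, $v$ is present in $t[K[t|_o]]_q$, and contracting it gives $t$. Hence $q$ feeds $o$.
\end{proof}

To combine feedings at different depths, we make them independent of the deep part of $t$. For a prefix set $P$, let $t_P$ arise from $t$ by replacing each maximal subterm outside $P$ with a \emph{slot} $h(\vec x)$. Here $h$ is a fresh symbol, different for each slot, and $\vec x$ lists the variables bound above the slot. A \emph{template} is a term in which these symbols occur only in this form.

Write $y\rhd y'$ if $y$ and $y'$ contain the same slots and there is a finite reduction from $y$ to $y'$ through templates. No step of it takes place in a slot, so it remains a reduction when the slots are filled with arbitrary terms.

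\begin{lem}\label{lem:uniform}
Let $q$ feed $o$ by means of $K$, and suppose that $o<q$ or that $t|_q$ is finite. For all sufficiently large $P$ and all $y\rhd t_P|_o$,
\[
K[y]\rhd t_P|_q\qquad\text{and}\qquad t_P[K[y]]_q\rhd t_P[y]_o .
\]
\end{lem}

\begin{proof}
Take $P$ so large that it contains the finite set of Lemma \ref{lem:finite}, contains all positions at or below $q$ if $t|_q$ is finite, and makes $w$ and $v$ redexes of $t_P[K[t_P|_o]]_q$. Then $t_P|_o$ and $t_P|_q$ have the same slots, and they have none if $o$ is parallel to $q$.

Contracting either redex gives a term $t_P[z']_q$. If $o<q$, then $z'=t_P|_q$, because contracting $w$ puts $t_P|_o$ at $o$. Otherwise $z'$ is the term $z$ of Definition \ref{def:feeds}, which reduces to the finite term $t|_q$ in finitely many steps. In both cases $K[y]\rhd K[t_P|_o]\rhd t_P|_q$.

Now contract $w$ in $t_P[K[y]]_q$. The result is $t_P[z']_q$ with $y$ in place of $t_P|_o$ at each occurrence of the meta-variable $r|_{o'}$. By Lemma \ref{lem:shape}, only finitely many of these copies of $y$ are not at or below $q$. Reduce all of those to $t_P|_o$, except for the one at $o$. If $o<q$, we have reached $t_P[y]_o$. Otherwise the subterm at $q$ has no slots. It reduces to $z$ by reducing its copies of $y$, and from there to the finite term $t|_q$. Compress this last reduction.
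\end{proof}

\begin{lem}\label{lem:oscillate}
If $t$ has a feeding sequence, then some term $s$ with $s\trewt t$ has a fair reduction of length $\omega$ without a limit.
\end{lem}

\begin{proof}
\emph{Preparing the sequence.} By Lemma \ref{lem:finite}, if $t|_{o_{i+1}}$ is finite then so is $t|_{o_i}$. So these subterms are either all finite or eventually all infinite. In the latter case, the same lemma shows that eventually $o_i<o_{i+1}$ whenever $o_{i+1}$ feeds $o_i$. Infinitely many consecutive pairs are feedings, as the positions are distinct. After dropping an initial segment, we may thus assume that all feedings satisfy the hypothesis of Lemma \ref{lem:uniform}, and that $o_1$ feeds $o_0$, by means of a redex $w_0$.

For a prefix set $P$, put $y_0=t_P|_{o_0}$ and $\theta_i=t_P[y_i]_{o_i}$. Here $y_{i+1}=K_i[y_i]$ if $o_{i+1}$ feeds $o_i$ by means of $K_i$, and $y_{i+1}=\theta_i|_{o_{i+1}}$ otherwise. Fix $i\ge1$. For all sufficiently large $P$, Lemma \ref{lem:uniform} and induction give
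\[
y_i\rhd t_P|_{o_i}\qquad\text{and}\qquad\theta_i\rhd\theta_1\rhd t_P .
\]
So $\theta_i$ has two reductions to $t_P$. The \emph{deep} one has all its steps at or below $o_i$. The \emph{shallow} one passes through $\theta_1$, which contains $w_0$.

\emph{Constructing the term.} Choose indices $i_1<i_2<\cdots$ and prefix sets $P_1,P_2,\ldots$ alternately, as follows. The set $P_n$ is large enough for $i_n$ and contains all positions of depth at most $|o_{i_n}|$. The depth $|o_{i_{n+1}}|$ exceeds every depth in $P_n$ by more than $b+1$. Let $\xi_n$ be the template $\theta_{i_n}$ for $P_n$. Then $\xi_{n+1}$ agrees with $t$ on $P_n$ and at the positions of the slots of $t_{P_n}$.

Define $s_n$ by filling each slot of $\xi_n$ with the subterm of $s_{n+1}$ at the position that this slot has in $t_{P_n}$. This corecursive definition is productive, since each filling begins with a symbol of $\xi_{n+1}$ outside its slots. The same filling turns $t_{P_n}$ into $s_{n+1}$. So there are both a deep and a shallow finite reduction from $s_n$ to $s_{n+1}$. The terms $s_n$ converge to $t$.

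Concatenating the deep reductions gives $s_n\trewt t$, with all steps at depth at least $|o_{i_n}|$. By Lemma \ref{lem:straddle}, no redex of $s_{n+1}$ lies in $P_n$. Let $T$ be the concatenation of the shallow reductions, starting in $s=s_1$. It passes through all the $s_n$, and infinitely often through a term containing $w_0$. A limit would equal $t$ and contain $w_0$, so there is none.

\emph{Fairness.} Let $u$ be a redex of a term in the part of $T$ from $s_n$ to $s_{n+1}$. If the root of $u$ belongs to the template, its descendants in $s_{n+1}$ lie in $P_n$, so $u$ has no residual there.

Otherwise the root of $u$ belongs to a filling, at some distance $j$ from the root of that filling. Each slot occurs once in $t_{P_n}$. So $u$ has at most one residual in $s_{n+1}$, at distance $j$ below the position of that slot. Now view $s_{n+1}$ as a filling of $\xi_{n+1}$. The residual either belongs to the template, or is at distance less than $j$ from the root of a filling. By induction on $j$, the redex $u$ eventually has no residual. Hence $T$ is fair.
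\end{proof}

\begin{thm}\label{thm:iff}
Consider a fully-extended, weakly orthogonal iCRS of finite overlap depth whose displacing rules are first-order. For a normal form $t$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $t$ is stable;
\item whenever $s\trewt t$, every outermost-fair reduction from $s$ converges strongly to $t$;
\item whenever $s\trewt t$, every fair reduction of length $\omega$ from $s$ has a limit;
\item $t$ has no feeding sequence.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} shows that (1) implies (2), which implies (3). By Lemma \ref{lem:oscillate}, (3) implies (4).

Assume (4). Draw an edge from each position of $t$ to each of its prefixes and to each position that feeds it. This graph is finitely branching by Lemma \ref{lem:finite}, and has no infinite simple path. By K\"onig's lemma, only finitely many positions are reachable from any given one.

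Given $d$, let $P$ be the set of positions reachable from those of depth less than $d+b$. It is a prefix set, and it is sealed by Lemma \ref{lem:unsealed}. By Lemma \ref{lem:straddle}, no term in $G_P$ has a redex of depth less than $d$. So (1) holds.
\end{proof}

For such an iCRS, therefore, outermost-fair reduction is normalising if and only if fair reduction is, and both hold if and only if no normal form has a feeding sequence. This condition cannot be replaced by a decidable one.

\begin{cor}\label{cor:undec}
It is undecidable whether outermost-fair reduction is infinitarily normalising for a finite, weakly orthogonal first-order system without collapsing rules.
\end{cor}

\begin{proof}
Encode a Turing machine in the usual way \cite[Chapter 5]{T03}, with the state symbol at the root, and add a rule rewriting halting configurations to a fresh constant $\sy{a}$. This gives a finite orthogonal system without collapsing rules and a finite term $m$ for the initial configuration. If the machine halts, then $m\to^*\sy{a}$. Otherwise every reduct of $m$ has exactly one redex, at the root. With fresh $\sy{f}$ and $\sy{k}$, add
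\[
\sy{k}(\sy{a})\to m,\qquad\sy{f}(\sy{a},\sy{f}(\sy{k}(X),Y))\to\sy{f}(X,\sy{f}(m,Y)).
\]
The result is weakly orthogonal. If the machine halts, $\langle0,0,\ldots\rangle$ has a feeding sequence. If it does not, there are no feedings at all: the term $z$ of Definition \ref{def:feeds} would be $m$ or of the form $\sy{f}(m,z')$, and neither has a normal form. Apply Theorem \ref{thm:iff}.
\end{proof}

\subsection{Examples}

\begin{exa}
The system in the introduction is almost orthogonal, and remains so when $\beta$-reduction is added. By Corollary \ref{cor:main}, all its outermost-fair reductions are normalising. In particular, this holds for infinitary $\lambda$-calculus with parallel or.
\end{exa}

\begin{exa}
The rule $\sy{A}(\sy{A}(X))\to X$ is displacing. In a normal form, a position $o$ can be fed only if it carries $\sy{A}$, and only by $o\cdot1$, which then does not carry $\sy{A}$. So there is no feeding sequence, and outermost-fair reduction is normalising.

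If we add $\sy{B}(\sy{B}(X))\to X$, every position of the normal form $\sy{A}(\sy{B}(\sy{A}(\sy{B}(\ldots))))$ is fed by its child. Hence normalisation is not preserved by disjoint unions.
\end{exa}

\begin{exa}
The bound on the overlap depth cannot be dropped from Corollary \ref{cor:main}(2). Take $\sy{h}\to\sy{g}(\sy{h})$ together with $\sy{f}(\sy{g}^n(\sy{h}))\to\sy{f}(\sy{g}^{n+1}(\sy{h}))$ for all $n$. No rule is displacing, and $\sy{f}(\sy{h})\trewt\sy{f}(\sy{g}^\omega)$. Yet always contracting the root redex is fair and not strongly convergent.

Nor can it be dropped from Theorem \ref{thm:iff}. Under the rules $\sy{h}_n\to\sy{g}^\omega$ and $\sy{f}(\sy{g}^n(\sy{h}_n))\to\sy{f}(\sy{g}^\omega)$, the normal form $\sy{f}(\sy{g}^\omega)$ is not stable. However, every other term that reduces to it reaches it with any first step.
\end{exa}

\begin{exa}\label{ex:needed}
Needed-fair reduction fails already for almost orthogonal systems, for the well-known reason that needed redexes may be absent \cite{SR93}. Add $\sy{a}\to\sy{true}$ and $\sy{c}\to\sy{c}$ to the two rules for $\sy{or}$. The term $\sy{or}(\sy{a},\sy{or}(\sy{a},\sy{c}))$ reduces to $\sy{true}$ by way of either occurrence of $\sy{a}$, so none of its redexes is needed. Contracting $\sy{c}$ forever is therefore needed-fair.
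\end{exa}

\section{Conclusion and suggestions for future work}\label{sec:concl}

The normalisation theorems of Ketema and Simonsen do not extend to all weakly orthogonal iCRSs, even in the presence of confluence. For outermost-fair and fair reductions, they do extend to all stable normal forms, and in particular to all almost orthogonal iCRSs. If the overlap depth is finite and the displacing rules are first-order, they extend no further.

We leave open the exact condition when displacing rules contain binders. Theorem \ref{thm:main} applies to such systems, but our proof of necessity does not. A displaced meta-variable may then receive arguments, so the computation it carries can no longer be chosen freely, as it is in Lemma \ref{lem:uniform}.

\end{document}
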